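\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\rt}{\rightarrow}
\newcommand{\lrt}{\longrightarrow}
\newcommand{\st}{\stackrel}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SC}{\mathscr{C}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\SH}{\mathscr{H}}
\newcommand{\SI}{\mathscr{I}}
\newcommand{\SJ}{\mathscr{J}}
\newcommand{\SP}{\mathscr{P}}
\newcommand{\SX}{\mathscr{X}}
\newcommand{\Ext}{{\rm Ext}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{s}[theorem]{}
\numberwithin{equation}{section}

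\begin{document}

\title{A Short Proof of Salce's Lemma in Higher Homological Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\SI,\SJ)$ be an $n$-ideal cotorsion pair in an $n$-cluster tilting subcategory with enough injectives. The higher Salce's Lemma of Asadollahi and Sadeghi states that, under two closure conditions, $\SI$ is special precovering if and only if $\SJ$ is special preenveloping. We prove the direct implication by two factorizations and a one-line calculation, valid in any small $n$-exact category and without the closure conditions. The dual calculation gives the converse when there are enough projective morphisms. We also settle the converse as originally stated, with no assumption on projectives: it holds for $n\geq 2$ and is false for $n=1$, where having enough projective morphisms is exactly the missing hypothesis.
\end{abstract}

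\maketitle

\tableofcontents

\section{Introduction}

Higher homological algebra grew out of Iyama's work on $n$-cluster tilting subcategories \cite{I}. In such a subcategory, sequences with $n+2$ terms take over from short exact sequences, and Jasso \cite{Ja} captured their behaviour in the axioms of an $n$-exact category.

Salce's Lemma \cite{S} belongs to an older subject, approximation theory. It says that the two halves of a cotorsion pair of modules provide special approximations as soon as one of them does. Fu, Guil Asensio, Herzog and Torrecillas proved a version for ideals of morphisms in an exact category \cite[Theorem 18]{FGHT}; see also \cite[Theorem 6.3]{FH}.

Asadollahi and Sadeghi brought the two subjects together. Their higher Salce's Lemma \cite[Theorem 5.5]{AS} concerns an $n$-cluster tilting subcategory $\SC$ of an exact category and an $n$-ideal cotorsion pair $(\SI,\SJ)$ in $\SC$. It assumes that $\SC$ has enough injective objects, that $\SI$ is closed under $n$-coextensions by projective objects, and that $\SJ$ is closed under $n$-extensions by injective objects. The conclusion is that $\SI$ is special precovering if and only if $\SJ$ is special preenveloping. All our references to \cite{AS} are to the arXiv text of October 2020.

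The proof in \cite{AS} fills in a three-dimensional array of $n$-exact sequences, using pullbacks in the ambient category and $\SC$-approximations, and then applies a closure condition to the array. Wang and Wei \cite[Theorem 5.4]{WW} carried the result over to certain $n$-cluster tilting subcategories of extriangulated categories, keeping the closure conditions. Recently He, Wei and Liu \cite[Proposition 5.12]{HWL} removed these conditions for $n$-abelian categories with enough projectives and enough injectives. Their proof uses the long exact sequences of derived functors defined by resolutions.

The proof given here needs no ambient category, resolution, long exact sequence or closure condition. It consists of two factorizations and the calculation \eqref{key}. We claim no novelty for the construction of the preenvelope, which is Salce's. The idea that an arbitrary precover suffices, because every extension is pulled back from an injective one, comes from Breaz and Modoi \cite[Theorem 3.3.3]{BM} and was extended by Tan, Wang and Zhao \cite[Theorem 3.16]{TWZ}. These are the closest arguments to ours. They work with connecting morphisms in a surrounding triangulated or higher angulated category, whereas we use only extension classes and weak cokernels in $\SC$ itself.

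One part of \cite[Theorem 5.5]{AS} cannot be proved, because it is false. The converse implication is obtained there by duality, but the dual of the hypothesis on injectives is not assumed, and for $n=1$ there is a counterexample. We prove all the rest as stated: the direct implication for every $n$, and the converse for $n\geq 2$. The latter holds for a degenerate reason, namely that the closure conditions then force both ideals to contain every morphism. For $n\geq 2$ it is therefore the version without closure conditions that has content.

The note is organized as follows. Sections \ref{Higher} and \ref{Pairs} contain the definitions and two elementary lemmas. Salce's Lemma is proved in Section \ref{Salce}, and the proof is complete at the end of that section. In Section \ref{Projective} we give the counterexample and identify the hypothesis that repairs the case $n=1$. Section \ref{Phantom} removes the closure conditions from the application to phantom ideals made in \cite{AS}.

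\section{Higher extensions}\label{Higher}

This section fixes the notation and lists what we take from the literature.

\begin{setup}
Throughout, $n\geq 1$ and $(\SC,\SX)$ is a small $n$-exact category in the sense of \cite[Section 4]{Ja}. By \cite[Theorem 4.14]{Ja} this includes the setting of \cite{AS}, where $\SC$ is an $n$-cluster tilting subcategory of a small exact category and $\SX$ consists of the acyclic complexes with $n+2$ terms in $\SC$. A member
\[
\xi:\quad X^0\st{x^0}{\lrt}X^1\st{x^1}{\lrt}\cdots\lrt X^n\st{x^n}{\lrt}X^{n+1}
\]
of $\SX$ is called a conflation, with inflation $x^0$ and deflation $x^n$. It is a complex in which $x^k$ is a weak cokernel of $x^{k-1}$, and $x^{k-1}$ is a weak kernel of $x^k$, for $1\leq k\leq n$. The opposite of an $n$-exact category is $n$-exact, so each statement about $n$-exact categories has a dual.
\end{setup}

\begin{s}{\sc The functor $\Ext^n$.}\label{Ext}
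The equivalence classes of conflations starting in $A$ and ending in $Z$ form a group $\Ext^n(Z,A)$. We use the same letter for a conflation and its class. For $\xi\in\Ext^n(Z,A)$, $a:A\rt B$ and $c:W\rt Z$, we write $a\xi$ for the $n$-pushout along $a$ and $\xi c$ for the $n$-pullback along $c$. The following facts belong to the construction of $\Ext^n$; see \cite[Propositions 2.6 and 4.8]{Ja} and \cite[Section 4.3]{HLN}.
\begin{itemize}
\item[(A)] $\Ext^n$ is an additive bifunctor. In particular, $(\xi c)c'=\xi(cc')$ and $(a\xi)c=a(\xi c)=\Ext^n(c,a)(\xi)$.
\item[(B)] A conflation $\eta$ is an $n$-pushout of $\xi$ along $a$ precisely when there is a chain map $\xi\rt\eta$ with end components $(a,1)$. Dually, $\xi$ is an $n$-pullback of $\eta$ along $c$ precisely when there is one with end components $(1,c)$.
\item[(C)] The zero class consists of the conflations whose inflation splits, or equivalently whose deflation splits. In $\Ext^n(Z,B)$ it contains the direct sum of
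\[
B\st{1}{\rt}B\rt0\rt\cdots\rt0\qquad\text{and}\qquad 0\rt\cdots\rt0\rt Z\st{1}{\rt}Z.
\]
\end{itemize}
\end{s}

The next lemma is standard, compare \cite[Section 3]{HLN}. We include its proof.

\begin{lemma}\label{factor}
Let $\xi$ be a conflation with inflation $x^0:A\rt X^1$.
\begin{itemize}
\item[$(i)$] A morphism $a:A\rt B$ satisfies $a\xi=0$ if and only if it factors through $x^0$.
\item[$(ii)$] If $\eta$ is a conflation starting in $A$ whose inflation factors through $x^0$, then $\xi=\eta g$ for some morphism $g$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ If $a=ux^0$, then $(a,u,0,\dots,0)$ and $(0,\dots,0,x^n,1)$ are chain maps from $\xi$ to the two complexes in (C). The resulting map to their direct sum has end components $(a,1)$, so $a\xi=0$. Conversely, if $a\xi=0$, the inflation $y^0$ of an $n$-pushout $a\xi$ has a retraction $r$. By (B), $y^0a$ factors through $x^0$, and hence so does $a=ry^0a$.

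$(ii)$ Denote the differentials of $\eta$ by $y^k$. Put $u^0=1_A$ and choose $u^1$ with $u^1x^0=y^0$. If $1\leq k\leq n$ and $u^kx^{k-1}=y^{k-1}u^{k-1}$, then $y^ku^kx^{k-1}=0$, so $y^ku^k=u^{k+1}x^k$ for some $u^{k+1}$. This defines a chain map $\xi\rt\eta$, and (B) gives $\xi=\eta u^{n+1}$.
\end{proof}

\section{Ideals and their approximations}\label{Pairs}

Here we recall the notions that enter the statement, following \cite{FGHT} and \cite{AS}. An ideal of $\SC$ is an additive subfunctor of $\SC(-,-)$. For ideals $\SI$ and $\SJ$ put
\begin{align*}
\SI^{\perp}&=\{\,j : j\xi f=0 \text{ for all } f\in\SI \text{ and all } \xi\,\},\\
{}^{\perp}\SJ&=\{\,f : j\xi f=0 \text{ for all } j\in\SJ \text{ and all } \xi\,\},
\end{align*}
where $\xi$ runs over the conflations for which the product is defined. These are ideals by (A), and $\SI\subseteq{}^{\perp}(\SI^{\perp})$. We call $(\SI,\SJ)$ an $n$-ideal cotorsion pair when $\SJ=\SI^{\perp}$ and $\SI={}^{\perp}\SJ$.

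\begin{definition}
Let $\SI$ and $\SJ$ be ideals. A morphism $i:P\rt X$ in $\SI$ is an $\SI$-precover if every morphism of $\SI$ ending in $X$ factors through it. A morphism $i\in\SI$ is a special $\SI$-precover if it is the deflation of an $n$-pushout $j\theta$ with $j\in\SI^{\perp}$.

Preenvelopes are defined dually. In particular, $j\in\SJ$ is a special $\SJ$-preenvelope if it is the inflation of an $n$-pullback $\eta i$ with $i\in{}^{\perp}\SJ$. An ideal is (special) precovering or (special) preenveloping if every object has an approximation of the corresponding kind.
\end{definition}

\begin{lemma}\label{special}
If $i:P\rt X$ is a special $\SI$-precover, then every $f\in{}^{\perp}(\SI^{\perp})$ ending in $X$ factors through $i$. In particular, $i$ is an $\SI$-precover.
\end{lemma}

\begin{proof}
We argue as in \cite[Section 3]{AS}. Let $i$ be the deflation of $j\theta$, with $j\in\SI^{\perp}$. Then $(j\theta)f=0$, and the dual of Lemma \ref{factor}$(i)$ applies.
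\end{proof}

\begin{definition}
A morphism starting in $A$ is injective if it factors through every inflation starting in $A$. We say that $\SC$ has enough injective morphisms if every object is the first term of a conflation with injective inflation. Projective morphisms, and having enough of them, are defined dually.
\end{definition}

An object is injective when every morphism into it is injective. In \cite{AS}, having enough injective objects means that every object is the first term of a conflation whose $n$ middle terms are injective. This clearly implies having enough injective morphisms.

\section{Salce's Lemma}\label{Salce}

We first prove the result for arbitrary ideals, and then read off the statement of \cite{AS}.

\begin{theorem}\label{main}
Let $\SI$ and $\SJ$ be ideals of $\SC$.
\begin{itemize}
\item[$(i)$] If $\SC$ has enough injective morphisms and $\SI$ is precovering, then $\SI^{\perp}$ is special preenveloping.
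\item[$(ii)$] If $\SC$ has enough projective morphisms and $\SJ$ is preenveloping, then ${}^{\perp}\SJ$ is special precovering.
\end{itemize}
\end{theorem}

\begin{proof}
Part $(ii)$ is part $(i)$ for $\SC^{\rm op}$. For $(i)$, fix an object $A$. Choose a conflation $\eta\in\Ext^n(X,A)$ with injective inflation and an $\SI$-precover $i:P\rt X$. Let $j$ be the inflation of an $n$-pullback $\eta i$. Since $i\in\SI\subseteq{}^{\perp}(\SI^{\perp})$, we only have to show that $j\in\SI^{\perp}$.

Let $f:U\rt V$ be in $\SI$ and let $\xi\in\Ext^n(V,A)$. The inflation of $\eta$ is injective, so Lemma \ref{factor}$(ii)$ gives $\xi=\eta g$ for some $g:V\rt X$. As $gf\in\SI$, we have $gf=ih$ for some $h:U\rt P$. Therefore
\begin{equation}\label{key}
j\xi f=j\eta(gf)=j\eta(ih)=\bigl(j(\eta i)\bigr)h=0,
\end{equation}
where $j(\eta i)=0$ by Lemma \ref{factor}$(i)$.
\end{proof}

The closure conditions of \cite[Definition 5.3]{AS} are the following.

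\begin{definition}\label{closure}
Let $(f^0,\dots,f^{n+1}):X^{\bullet}\rt Y^{\bullet}$ range over all chain maps between conflations. An ideal $\SJ$ is closed under $n$-extensions by injective objects if $f^1,\dots,f^n\in\SJ$ whenever $f^0\in\SJ$ and $X^{n+1}$ is injective. Dually, $\SI$ is closed under $n$-coextensions by projective objects if $f^1,\dots,f^n\in\SI$ whenever $f^{n+1}\in\SI$ and $Y^0$ is projective.
\end{definition}

\begin{theorem}[Salce's Lemma]\label{salce}
Let $(\SI,\SJ)$ be an $n$-ideal cotorsion pair, and let $\SC$ have enough injective objects, or merely enough injective morphisms. If $\SI$ is special precovering, then $\SJ$ is special preenveloping. The converse holds under either of the following assumptions.
\begin{itemize}
\item[$(a)$] $\SC$ has enough projective morphisms.
\item[$(b)$] $n\geq2$ and $\SI$ is closed under $n$-coextensions by projective objects.
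\end{itemize}
\end{theorem}

\begin{proof}
The direct implication follows from Lemma \ref{special} and Theorem \ref{main}$(i)$. Under $(a)$, the converse follows from the dual of Lemma \ref{special} and Theorem \ref{main}$(ii)$.

Assume $(b)$ and let $M$ be an object. The complex with $M\st{1}{\rt}M$ in degrees $1,2$ and zero elsewhere has both end terms zero, because $n\geq 2$. It is a conflation, being weakly isomorphic to the zero conflation. Definition \ref{closure}, applied to its identity map, gives $1_M\in\SI$. Now $1_M$ is the deflation of $0\rt\cdots\rt0\rt M\rt M$, which is its own $n$-pushout along the zero morphism $0\rt 0$. So $1_M$ is a special $\SI$-precover of $M$.
\end{proof}

\begin{remark}\label{degenerate}
Theorem \ref{salce} contains all of \cite[Theorem 5.5]{AS} for $n\geq2$, and its direct implication for $n=1$. The argument for $(b)$ applies equally to the closure condition on $\SJ$. Hence, for $n\geq 2$, the two conditions together put every identity morphism in both ideals, which forces $\Ext^n=0$. Theorem \ref{main} has no such restriction, and it is unaffected by any change in Definition \ref{closure}.
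\end{remark}

\section{Projective morphisms and the converse}\label{Projective}

It remains to discuss the converse for $n=1$ without assumption $(a)$. We show that $(a)$ is necessary if the converse is to hold for all the pairs allowed in \cite{AS}. Let $\SH$ be the ideal of all morphisms of $\SC$ and put $\SP={}^{\perp}\SH$. By the dual of Lemma \ref{factor}$(i)$, $\SP$ consists of the projective morphisms.

\begin{proposition}\label{necessary}
The pair $(\SP,\SH)$ is an $n$-ideal cotorsion pair and $\SH$ is special preenveloping. For $n=1$ the pair satisfies both closure conditions. If $\SP$ is special precovering, then $\SC$ has enough projective morphisms.
\end{proposition}

\begin{proof}
We have $\SP^{\perp}=\SH$ by the definition of $\SP$. The conflation $A\st{1}{\rt}A\rt0\rt\cdots\rt0$ is its own $n$-pullback along $0\rt0$, so $1_A$ is a special $\SH$-preenvelope. The last assertion holds because a special $\SP$-precover is a projective deflation.

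Let $n=1$, so that $\SC$ is an exact category. The condition on $\SH$ is trivial. Let $(f^0,f^1,f^2):X^{\bullet}\rt Y^{\bullet}$ be a chain map of conflations, with deflations $x^1$ and $y^1$, such that $f^2\in\SP$ and $Y^0$ is projective. For every $B$ the sequence
\[
\Ext^1(Y^2,B)\lrt\Ext^1(Y^1,B)\lrt\Ext^1(Y^0,B)=0
\]
is exact. So each $\xi\in\Ext^1(Y^1,B)$ has the form $\xi'y^1$, and $\xi f^1=\xi'f^2x^1=0$. Thus $f^1\in\SP$.
\end{proof}

Together with Theorem \ref{salce}, this shows that for $n=1$ the statement of \cite[Theorem 5.5]{AS} is valid in a given category with enough injectives if and only if that category has enough projective morphisms. The latter property is not automatic.

\begin{example}
Let $p$ be a prime and let $\SC$ be a skeleton of the category of artinian abelian $p$-groups. It is a small abelian category, hence a $1$-cluster tilting subcategory of itself. It has enough injective objects, since each object embeds in a finite direct sum of copies of the Pr\"ufer group $Q=\Z(p^{\infty})$.

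Let $q:X\rt Q$ be a projective morphism and let $x\in X$, say $p^mx=0$. Multiplication by $p^m$ is a deflation $Q\rt Q$, so $q=p^mv$ for some $v:X\rt Q$. Then $q(x)=v(p^mx)=0$. Hence $q=0$, and $Q$ has no projective deflation. By Proposition \ref{necessary}, the pair $(\SP,\SH)$ satisfies all hypotheses of \cite[Theorem 5.5]{AS} and $\SH$ is special preenveloping, but $\SP$ is not special precovering.
\end{example}

\section{Phantom ideals}\label{Phantom}

In \cite[Theorem 6.4]{AS}, Salce's Lemma is used to describe special precovering ideals as phantom ideals. That result inherits the two closure conditions, which can now be dropped.

For an additive subfunctor $\SF$ of $\Ext^n$, the ideal $\Phi(\SF)$ of $n$-$\SF$-phantom morphisms consists of those $f$ with $\xi f\in\SF$ for all $\xi$. A morphism $j$ is $\SF$-injective if $j\xi=0$ for all $\xi\in\SF$. The subfunctor $\SF$ has enough special injective morphisms if every object is the first term of an $n$-pullback $\eta f$ with $f\in\Phi(\SF)$ whose inflation is $\SF$-injective.

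\begin{corollary}
If $\SC$ has enough injective morphisms, then every special precovering ideal $\SI$ equals $\Phi(\SF)$ for some additive subfunctor $\SF\subseteq\Ext^n$ with enough special injective morphisms.
\end{corollary}

\begin{proof}
As in \cite{FGHT,AS}, let $\SF$ consist of all $\xi f$ with $f\in\SI$. It is closed under $n$-pullbacks and $n$-pushouts by (A). It is closed under sums because
\[
\xi f+\xi'f'=(\xi\pi+\xi'\pi')(\iota f+\iota'f'),
\]
where $\iota,\iota'$ and $\pi,\pi'$ are the injections and projections of the direct sum of the codomains of $f$ and $f'$.

The $\SF$-injective morphisms are exactly those of $\SI^{\perp}$. Hence $\SI\subseteq\Phi(\SF)\subseteq{}^{\perp}(\SI^{\perp})$, and ${}^{\perp}(\SI^{\perp})\subseteq\SI$ by Lemma \ref{special}. The conflations $\eta i$ in the proof of Theorem \ref{main} provide the special injective morphisms.
\end{proof}

\end{document}
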